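\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\bC}{\mathbf C}
\renewcommand{\Re}{\operatorname{Re}}

\title{A sharp normality criterion for weighted dependency graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray's normality criterion for weighted dependency graphs requires the standard deviation, divided by the weighted degree, to exceed a fixed power of the effective number of variables. We replace this by a weaker condition, with a speed of convergence, and prove that the new condition is optimal. For instance, take $N$ variables, bounded weighted degree and constants $C_r=r!^\gamma$, $\gamma\ge1$. The threshold for asymptotic normality is then $\log\sigma\sim(2\pi\gamma^2\log N)^{1/3}$, and we find the best Berry--Esseen exponent above it.

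The main tool is a finite form of Marcinkiewicz's theorem. Small cumulants of orders between $s$ and $e^{c\sqrt s}$, with $s\to\infty$, force asymptotic normality if $c>\sqrt{2\pi}$, and do not if $c<\sqrt{2\pi}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: weighted dependency graphs}
A sum of many random variables, each interacting with few others, is usually close to Gaussian. Janson's criterion for dependency graphs \cite{Jan} makes this precise. F\'eray \cite{Fer} extended it to families in which any two variables may be dependent. Edges then carry weights, and independence is replaced by bounds on joint cumulants. His theory applies to pair partitions, random graphs, permutations, exclusion processes and Markov chains.

Consider a sum $X_n$ with standard deviation $\sigma_n$. The criterion involves two parameters $R_n$ and $Q_n$, which generalize the number of vertices and the maximal degree (see Section~\ref{s:prel}). Put
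\[\nu_n=R_n/Q_n,\qquad \omega_n=\sigma_n/Q_n .\]
The main theorem of \cite{Fer}, Theorem 4.11, gives asymptotic normality when
\begin{equation}\label{e:feray}
\nu_n^{1/s}/\omega_n\to0\quad\text{for some fixed integer }s\ge3 .
\end{equation}
It gives no speed of convergence. We determine how large $\omega_n$ really has to be.

\subsection{Overview of our results}
The graph bounds the $r$-th cumulant of the standardized sum by $r!\,b_r$, where
\[b_r=K_r\,\nu\,\omega^{-r}.\]
Here $K_r$ is computed from the constants of the graph and does not depend on $n$.

\subsubsection{A criterion with a speed of convergence}
Let $c>\sqrt{2\pi}$. Theorem~\ref{t:main} says that the Kolmogorov distance to the Gaussian law is $O_c(1/\rho)$ as soon as
\[s\rho\, b_r^{1/r}\le1\qquad\text{for }s\le r\le\rho^2e^{c\sqrt s}.\]
The parameters $s$ and $\rho$ are free, and nothing is assumed on $(K_r)$. Keeping $s$ fixed gives back F\'eray's theorem.

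\subsubsection{The exact threshold}
Suppose that $K_r/r!$ is log-convex, which can always be arranged by increasing the constants. Consider the condition
\begin{equation}\tag{$H_c$}
\text{there is an integer $s\ge3$ such that $b_r\le1$ for all integers $r\in[s,e^{c\sqrt s}]$.}
\end{equation}
If $\omega_n\to\infty$ and $(H_c)$ holds with $c>\sqrt{2\pi}$, then $X_n$ is asymptotically normal (Theorem~\ref{t:clt}). Conversely, take any such constants, any numbers of variables and any diverging variances for which $(H_c)$ fails with some $c<\sqrt{2\pi}$. Then there is a counterexample with these parameters and bounded weighted degree (Theorem~\ref{t:converse}).

\subsubsection{Factorial constants}
Suppose that $K_r\le K^rr!^\gamma$ and that $2\pi\gamma^2\log\nu_n/\log^3\omega_n\to\lambda$. If $\lambda<1$, the Kolmogorov distance is at most $\omega_n^{-\theta+o(1)}$, where $\theta=\theta_\gamma(\lambda)\in[0,\frac1{1+2\gamma}]$ solves
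\begin{equation}\label{e:theta}
(1-\theta)\bigl(1-(1+2\gamma)\theta\bigr)^2=\lambda
\end{equation}
(Theorem~\ref{t:rate}). For $\gamma\ge1$ and $\lambda>0$ this exponent is optimal, and asymptotic normality may fail when $\lambda>1$. If $\gamma>1$, it may fail even for Bernoulli variables (Theorem~\ref{t:sharp}). So the threshold is
\[\log\omega\sim(2\pi\gamma^2\log\nu)^{1/3},\]
whereas \eqref{e:feray} needs $\log\omega\ge\frac1s\log\nu$.

\subsection{Earlier work}
Marcinkiewicz \cite{Mar} proved that only Gaussian laws have finitely many non-zero cumulants. Janson \cite[Theorem 1]{Jan} deduced that cumulants below a \emph{fixed} order can be ignored in a central limit theorem. This is the source of \eqref{e:feray}. Three lines of work are close to ours.
\begin{itemize}
\item For $K_r\le K^rr!^\gamma$, the theory of Rudzkis, Saulis and Statulevi\v cius \cite{SS,DJS} bounds the Kolmogorov distance by $O((\nu/\omega^3)^{1/(1+2\gamma)})$. F\'eray, M\'eliot and Nikeghbali \cite{FMN} obtain $O(\nu/\omega^3)$ for \emph{uniform} weighted dependency graphs, where $K_r\le K^r$. These bounds are useful only when \eqref{e:feray} holds with $s=3$.
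\item Quantitative Marcinkiewicz theorems are due to Michelen and Sahasrabudhe \cite{MS}, Eremenko and Fryntov \cite{EF}, and Dinh, Ghosh, Tran and Tran \cite{DGTT}. The last one gives $O(\log\nu/\omega)$ when $K_r\le K^r$. They all need a moment generating function with no zeros in a large region. When $K_r^{1/r}\to\infty$, the cumulant bounds do not even make this function finite.
\item Chen, De and Servedio \cite[Section 6]{CDS} asked how many consecutive cumulants can vanish, and gave effective bounds for bounded variables. Theorems~\ref{t:run} and~\ref{t:example} treat this question without any tail assumption.
\end{itemize}
For usual dependency graphs, recent Berry--Esseen bounds \cite{JL,Jani} use exact independence, which is not available here.

We borrow three ideas. Truncating both the variable and its cumulant series comes from \cite{SS}. Combining the inequality $|\E e^{zX}|\le\E e^{X\Re z}$ with potential theory goes back to Linnik and Ostrovskii \cite{LO}, and is used with Harnack's inequality in \cite{MS}. Checking by the saddle point method that a perturbed Poisson exponent still defines a probability law is also in the tradition of \cite{LO}.

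\subsection{Future work}
We do not decide the critical case $c=\sqrt{2\pi}$. Our counterexamples are built for the purpose, and particular models may converge faster. Obtaining an explicit rate in a given model requires an estimate on the growth of its constants.

\subsection{Outline of the paper}
Section~\ref{s:prel} gives definitions. Section~\ref{s:runs} proves the finite Marcinkiewicz theorem, and Section~\ref{s:crit} derives the criteria. Section~\ref{s:ex} constructs variables with long runs of vanishing cumulants. Section~\ref{s:opt} turns them into weighted dependency graphs.

\section{Preliminaries}\label{s:prel}

\subsection{Weighted dependency graphs}
Take symmetric weights $w_{\alpha\alpha'}\in[0,1]$ on $[N]=\{1,\dots,N\}$, with $w_{\alpha\alpha}=1$. For a multiset $B=\{\alpha_1,\dots,\alpha_r\}$, let $\M(B)$ be the maximum of $\prod_{\{a,b\}\in T}w_{\alpha_a\alpha_b}$ over the trees $T$ on $[r]$. Let $\Psi$ be a positive function on multisets and $\bC=(C_r)$ a positive sequence. The weights form a \emph{$(\Psi,\bC)$ weighted dependency graph} for variables $Y_1,\dots,Y_N$ if their joint cumulants satisfy
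\[|\ka(Y_\alpha;\alpha\in B)|\le C_{|B|}\Psi(B)\M(B)\qquad\text{for all }B .\]
Set $\Delta=\max_\alpha\sum_{\alpha'}w_{\alpha\alpha'}$ and
\[R=\sum_\alpha\Psi(\{\alpha\}),\qquad
T_r=\max_{|B|=r}\sum_{\alpha'}\Bigl(\max_{\alpha\in B}w_{\alpha\alpha'}\Bigr)\frac{\Psi(B\uplus\{\alpha'\})}{\Psi(B)} .\]

\begin{lemma}\label{l:cum}
The sum $X=\sum_\alpha Y_\alpha$ satisfies $|\ka_r(X)|\le r!\,K_rRQ^{r-1}$ in both of the following settings:
\begin{enumerate}
\item[(a)] $T_r\le D_rQ$ for all $r$, and $K_r=C_rD_1\cdots D_{r-1}$;
\item[(b)] $\Psi\equiv1$, so that $R=N$, with $Q\ge e\Delta$ and $K_r=C_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \cite[Lemma 4.10]{Fer}. For (b), bound the maximum over trees by their sum, as in \cite[Proposition 44]{FMN}. Cayley's formula gives $|\ka_r(X)|\le C_rr^{r-2}N\Delta^{r-1}$, and $r^r\le r!\,e^{r-1}$.
\end{proof}

We work in either setting, with $(K_r)$ independent of $n$. Setting (a) is that of F\'eray's theorem. Write $\sigma^2=\operatorname{Var}X>0$ and $\widetilde X=(X-\E X)/\sigma$. With $\nu$, $\omega$, $b_r$ as in the introduction,
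\begin{equation}\label{e:br}
|\ka_r(\widetilde X)|\le r!\,b_r\qquad(r\ge2).
\end{equation}

We call $(K_r)$ \emph{regular} if $K_r/r!$ is log-convex. Then $K_r\ge\delta^rr!$ for some $\delta>0$. Examples are $K^rr!^\gamma$ with $\gamma\ge1$, and $e^{r^2}$.

\begin{remark}
Factorial growth is unavoidable if some $Y_\alpha$ is bounded and not constant. Indeed, its moment generating function has a complex zero, so $\limsup|\ka_r(Y_\alpha)/r!|^{1/r}>0$. On the other hand, $|\ka_r(Y_\alpha)|\le C_r\Psi(\{\alpha,\dots,\alpha\})\le K_rRQ^{r-1}$.
\end{remark}

\subsection{Notation and classical tools}
We write $z=x+iy$ and $\zeta=\xi+i\eta$. The letters $C$ (without index) and $\delta$ denote positive constants depending only on the parameters fixed in the statement. We denote by $\dK(X)$ the Kolmogorov distance between $X$ and $\mathcal N(0,1)$. Esseen's inequality \cite[XVI.3]{Fel} states that
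\[\dK(X)\le C\int_{-T}^T\bigl|\E e^{ivX}-e^{-v^2/2}\bigr|\frac{dv}{|v|}+\frac CT .\]
We also use Carath\'eodory's inequality: if $f=\sum f_j(z-z_0)^j$ satisfies $\Re f\le V$ for $|z-z_0|<w$, then $|f_j|w^j\le2(V-\Re f(z_0))$ for $j\ge1$.

\section{Runs of small cumulants}\label{s:runs}

\subsection{Three lemmas}
For an even integer $k$ and a variable $Z$ with finite moments, put
\begin{equation}\label{e:Lambda}
\Lambda(z)=\sum_{r=1}^k\ka_r(Z)\frac{z^r}{r!} .
\end{equation}

\begin{lemma}\label{l:trunc}
Let $0<r_1<r_2$, and assume $|\Lambda|\le V$ for $|z|\le r_2$. Set $U=k/r_1$ and $M(z)=\E[e^{zZ}\mathbf 1_{|Z|\le U}]$. For $|z|\le r_1$,
\[|M(z)-e^{\Lambda(z)}|\le\Bigl(3\sqrt k+\frac{r_2}{r_2-r_1}\Bigr)\Bigl(\frac{r_1}{r_2}\Bigr)^ke^V .\]
\end{lemma}
\begin{proof}
The $j$-th Taylor coefficient of $e^\Lambda$ has modulus at most $e^Vr_2^{-j}$, and it equals $\E Z^j/j!$ for $j\le k$. Treating $|Z|\le U$ and $|Z|>U$ separately, we get
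\[\Bigl|e^{zZ}\mathbf 1_{|Z|\le U}-\sum_{j<k}\frac{(zZ)^j}{j!}\Bigr|\le(Z/U)^ke^{|z|U}\le(Z/U)^ke^k .\]
The expectation of the right side is at most $k!\,(e/k)^k(r_1/r_2)^ke^V$, and $k!\,(e/k)^k\le3\sqrt k$. It remains to add the terms of order $j\ge k$ of $e^\Lambda$.
\end{proof}

\begin{lemma}\label{l:harnack}
Let $0<w_1<w_2$. If $u\ge0$ is harmonic in the $w_2$-neighbourhood of a real segment $[0,t]$, then $u(t)\le Cu(0)e^{\pi t/(2w_1)}$, with $C=C(w_1,w_2)$.
\end{lemma}
\begin{proof}
Put $d=(w_2-w_1)/2$ and $a=\pi/(2w_1)$. Harnack's inequality gives $u\ge\delta u(t)$ on the right side of the rectangle $[-d,t]\times[-w_1,w_1]$. By the maximum principle, on this rectangle,
\[u(\xi+i\eta)\ge\delta u(t)\cos(a\eta)\frac{\sinh a(\xi+d)}{\sinh a(t+d)} .\]
Evaluate at $0$.
\end{proof}

\begin{lemma}\label{l:BW}
If a polynomial $P$ of degree at most $s$ satisfies $|P(iy)|\le e^{2\sqrt{|y|}}$ for $|y|\le H$, then $|P(z)|\le\exp(s|z|/H+3\sqrt{|z|})$ on $\mathbb C$.
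\end{lemma}
\begin{proof}
Let $\mathcal G$ be the Green function of the complement of $[-iH,iH]$, with pole at infinity. The level line $\mathcal G=t$ is an ellipse with semi-axes $H\sinh t$ and $H\cosh t$, so $\mathcal G(z)\le|z|/H$. Put $\phi(z)=\min(\sqrt H,\sqrt2\Re\sqrt{|x|+iy})$. In each half-plane $\pm x>0$, this is a minimum of harmonic functions, and it is constant for $|z|\ge H$. So $\phi$ is superharmonic off the segment. The function $\log|P|-s\mathcal G-2\phi$ is subharmonic off the segment, bounded above, and nonpositive on the segment. Hence it is nonpositive everywhere.
\end{proof}

\subsection{Improving an exponential bound}
The next proposition is the core of the argument. An exponential bound on the cumulant polynomial implies a bound of strictly smaller type.

\begin{proposition}\label{p:key}
For $c>\sqrt{2\pi}$ there are $\ell_0$, $\tau\in(0,1)$ and $C_*\ge1$ with the following property. Let $\ell\ge\max(\ell_0,c\sqrt s)$ and $A\ge1$, and let $k\ge Ae^\ell$ be even. Let $\Lambda$ be as in \eqref{e:Lambda}, and let $P$ be a polynomial of degree at most $s$ with
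\[|P(z)|\le Ae^{|z|}\ \text{ on }\mathbb C,\qquad|\Lambda(z)-P(z)|\le1\ \text{ for }|z|\le\ell^2 .\]
Then:
\begin{enumerate}
\item[(i)] $|P(z)|\le C_*Ae^{\tau|z|}$ on $\mathbb C$;
\item[(ii)] for $|z|\le1$, we have $\Re\Lambda(z)\le|\Lambda(x)|+2$ and $|\E e^{iyZ}-e^{\Lambda(iy)}|\le e^{-A}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $q\in(1,1.1)$ with $2\pi q^8<c^2$, and set
\[a=q\sqrt\pi<2,\qquad H=\frac{\ell^2}{2\pi q^8},\qquad w=\sqrt{\pi H}.\]
All inequalities below hold for $\ell$ large enough in terms of $q$, uniformly in $A$ and $k$.

Apply Lemma~\ref{l:trunc} with $r_1=\ell/q$, $r_2=\ell/\sqrt q$ and $V=Ae^{r_2}+1=o(k)$. This gives
\begin{equation}\label{e:close}
|M-e^\Lambda|\le e^{-2\delta k}\qquad(|z|\le\ell/q).
\end{equation}
Since $|M(z)|\le M(x)$ and $\mathbb P(|Z|>U)=|M(0)-1|$, assertion (ii) follows. We also get
\begin{equation}\label{e:ridge}
\log|M(z)|\le Ae^{|x|}+2\qquad(|x|\le\ell/q,\ y\in\mathbb R).
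\end{equation}
Let $S_h$ be the closed $w$-neighbourhood of $[-ih,ih]$. We shall compare $M$ and $e^\Lambda$ on $S_H$.

\emph{Step 1: the entire function $g=M'-\Lambda'M$ is small on $S_H$.}
By \eqref{e:close} and Cauchy's estimates, $|g|\le e^{-\delta k}$ for $|z|\le\ell/q-1$. Put $H_1=2q^4H$, so that $a\sqrt{H_1}=\ell/q$. Write $H_1+iz=\zeta^2$ with $\xi\ge0$. Thus $x=2\xi\eta$ and $H_1-y=\xi^2-\eta^2$, and $\cosh(a\zeta)$ is an entire function of $z$. The set
\[\Omega=\{z:\ y\ge0,\ |\eta|\le\sqrt\pi/2\}\]
is bounded by a real segment and an arc of parabola. On $\Omega$ we have
\[\xi^2\le H_1+1,\qquad|x|\le\sqrt\pi\,\xi\le\ell/q-1,\qquad|z|\le\ell^2-1 .\]
By \eqref{e:ridge} and Cauchy's estimates, $\log|g|\le3Ae^{|x|}+2A\ell^2$ there. We claim that
\begin{equation}\label{e:max}
\log|g|+A\Re\cosh(a\zeta)\le3A\ell^2\qquad\text{on }\Omega .
\end{equation}
On the parabola, $\Re\cosh(a\zeta)=-|\cos(q\pi/2)|\cosh(a\xi)$. As $a>\sqrt\pi$, this term dominates $3e^{\sqrt\pi\xi}$ up to an additive constant, so \eqref{e:max} holds there. On the segment, the left side is at most $-\delta k+Ae^{\ell/q+2}\le0$. The maximum principle proves the claim.

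If $z\in S_H$ and $y\ge0$, then $\xi^2\ge H_1-H-w\ge q^4H$. Hence $a|\eta|=a|x|/(2\xi)\le\pi/(2q)$. So $z\in\Omega$ and $\Re\cosh(a\zeta)\ge\cos(\frac\pi{2q})\cosh(aq^2\sqrt H)$. By \eqref{e:max} and conjugation symmetry,
\begin{equation}\label{e:gsmall}
\log|g|\le-Ae^{aq\sqrt H}\qquad\text{on }S_H .
\end{equation}

\emph{Step 2: $|Me^{-\Lambda}-1|\le1/4$ on $S_H$.}
This holds on the disc $S_0$ by \eqref{e:close}. By continuity, it suffices to prove it on $S_h$, for $h\le H$, assuming the bound $1/2$ there. Under this assumption, \eqref{e:ridge} gives
\begin{equation}\label{e:upper}
\Re\Lambda(z)\le4Ae^{|x|}\qquad\text{on }S_h .
\end{equation}
Let $w_1=\sqrt\pi/(2q)$, $w_2=\sqrt\pi/(2\sqrt q)$ and $0\le y\le h$. If $\zeta$ is within distance $w_2$ of $[0,\sqrt y]$, then $i\zeta^2\in S_h$, because $w_2(2\sqrt H+w_2)\le w$. Moreover $|\Re(i\zeta^2)|\le2w_2|\xi|$ and $2w_2|\eta|\le\pi/(2q)$. Therefore
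\[u(\zeta)=\frac{8A}{\cos(\pi/2q)}\Re\cosh(2w_2\zeta)-\Re\Lambda(i\zeta^2)\]
is harmonic and nonnegative on this neighbourhood. Since $u(0)\le CA$ and $\pi/(2w_1)=a$, Lemma~\ref{l:harnack} and symmetry yield
\begin{equation}\label{e:lower}
-\Re\Lambda(iy)\le CAe^{a\sqrt{|y|}}\qquad(|y|\le h).
\end{equation}

Apply Carath\'eodory's inequality to $P$ on the disc of centre $iy$ and radius $w\le a\sqrt H$. By \eqref{e:upper} and \eqref{e:lower}, each nonconstant term of its expansion at $iy$ is at most $CAe^{a\sqrt H}$ on the closed disc. There are at most $s\le\ell^2$ such terms, so $-\Re\Lambda\le C\ell^2Ae^{a\sqrt H}$ on $S_h$. With \eqref{e:gsmall}, this gives
\[|(Me^{-\Lambda})'|=|g|\,e^{-\Re\Lambda}\le e^{-\ell}\qquad\text{on }S_h .\]
Integrating from $0$ proves the bound $1/4$.

\emph{Step 3.}
Now \eqref{e:upper} and \eqref{e:lower} hold with $h=H$. Carath\'eodory's inequality on discs of radius $1$ gives $|P'(iy)|\le CAe^{a\sqrt{|y|}}$ for $|y|\le H$. As $a<2$, integration gives $|P(iy)|\le CAe^{2\sqrt{|y|}}$. Since $s/H\le2\pi q^8/c^2<1$, Lemma~\ref{l:BW} proves (i) for any fixed $\tau\in(2\pi q^8/c^2,1)$.
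\end{proof}

\subsection{A finite Marcinkiewicz theorem}

\begin{theorem}\label{t:run}
For each $c>\sqrt{2\pi}$ there is a constant $L_c$ with the following property. Let $X$ be centred, with variance $1$ and finite moments. Let $s\ge3$ be an integer and $\rho\ge1$. If
\[|\ka_r(X)|\le r!\,(s\rho)^{-r}\qquad\text{for }s\le r\le\rho^2e^{c\sqrt s},\]
then $\dK(X)\le L_c/\rho$.
\end{theorem}
\begin{proof}
Otherwise there are $X_n,s_n,\rho_n$ satisfying the hypothesis with $\rho_nd_n\to\infty$, where $d_n=\dK(X_n)$. Put $A_n=\rho_n/d_n$. Then
\begin{equation}\label{e:An}
A_n\to\infty,\qquad A_n=o(\rho_n^2),\qquad A_nd_n^2\to\infty .
\end{equation}
Let $P_n(z)=\sum_{r=2}^{s_n}\ka_r(X_n)z^r/r!$ and $\mathcal A_n(t)=\sup_z|P_n(tz)|e^{-|z|}$. The function $\mathcal A_n$ is continuous and vanishes at $0$. Cauchy's estimate gives $t^2\le2e\mathcal A_n(t)$. So we can choose $t_n>0$ with $\mathcal A_n(t_n)=A_n$.

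We claim that, for each fixed $j$ and for $n$ large, Proposition~\ref{p:key} applies to $Z=tX_n$ and $P=P_n(t\,\cdot)$, where
\[t=\tau^{-j}t_n,\qquad A=C_*^jA_n,\qquad\ell=\max(\ell_0,c\sqrt{s_n}),\]
and $k$ is the least even integer with $k\ge Ae^\ell$. The bound $\mathcal A_n(t)\le A$ holds for $j=0$, and follows for $j+1$ from conclusion (i) for $j$. By \eqref{e:An}, $s_n\le k\le\rho_n^2e^{c\sqrt{s_n}}$ and $t\ell^2=o(s_n\rho_n)$. Hence, for $|z|\le\ell^2$,
\[|\Lambda(z)-P(z)|\le\sum_{r>s_n}\Bigl(\frac{t\ell^2}{s_n\rho_n}\Bigr)^r\le1 .\]
This proves the claim.

Thus $f_n(z)=P_n(t_nz)/A_n$ satisfies $|f_n(z)|\le C_*^je^{\tau^j|z|}$ for each $j$ and large $n$. Along a subsequence, $f_n$ converges locally uniformly to an entire function $f$. As $|f|\le eC_*^j$ for $|z|\le\tau^{-j}$, the limit is a polynomial. It is not zero: $\sup|f_n|e^{-|z|}=1$, and the case $j=1$ shows that this supremum is attained in a fixed disc. It has real coefficients, and $f(0)=f'(0)=0$.

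Conclusion (ii), divided by $A_n$ and used for all $j$, gives $\Re f(z)\le|f(x)|$ on $\mathbb C$. If $f_mz^m$ is the leading term, then $f_m\cos(m\varphi)\le|f_m||\cos\varphi|^m$ for all $\varphi$. For $m\ge3$, this fails at $\varphi=\pi/m$ or at $\varphi=2\pi/m$. So $m=2$, and $t_n^2/(2A_n)$ tends to $f_2\ne0$.

Take $j=0$. Then $|\Lambda|\le Ct_n^2$ on the unit disc, so $\Lambda(z)=t_n^2z^2/2+O(t_n^2|z|^3)$ for $|z|\le1/2$. By (ii), for $|v|\le\delta t_n$,
\[\bigl|\E e^{ivX_n}-e^{-v^2/2}\bigr|\le Ct_n^{-1}|v|^3e^{-v^2/4}+e^{-A_n}.\]
For $|v|\le1/t_n$ we use instead the trivial bound $v^2$. Esseen's inequality gives $d_n=O(1/t_n)=O(A_n^{-1/2})$, which contradicts \eqref{e:An}.
\end{proof}

\section{Criteria for asymptotic normality}\label{s:crit}

\subsection{Arbitrary constants}

\begin{theorem}\label{t:main}
In either setting of Lemma~\ref{l:cum}, let $c>\sqrt{2\pi}$, let $s\ge3$ be an integer and let $\rho\ge1$. If
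\[s\rho\Bigl(\frac{K_rR}{Q}\Bigr)^{1/r}\frac Q\sigma\le1\qquad\text{for }s\le r\le\rho^2e^{c\sqrt s},\]
then $\dK(\widetilde X)\le L_c/\rho$.
\end{theorem}
\begin{proof}
Combine \eqref{e:br} with Theorem~\ref{t:run}.
\end{proof}

\begin{remark}
Condition \eqref{e:feray} says that $b_s\to0$. Since $b_2\ge1/2$ by \eqref{e:br}, it forces $\omega_n\to\infty$, and so $b_r\to0$ for each fixed $r\ge s$. The theorem then applies with any fixed $\rho$, which gives \cite[Theorem 4.11]{Fer}. If $K_r\le K^r$, the choice $s\approx\log\nu$ gives the bound $O(\log\nu/\omega)$ mentioned in the introduction.
\end{remark}

\subsection{Regular constants}
For regular constants, bounds at the two ends of a range of orders improve in its interior.

\begin{lemma}\label{l:interp}
Let $0<c<c'$. There is $\eps\in(0,1/4)$ such that the following holds for each $\Gamma\ge1$ and all $s\ge s_0(c,c',\Gamma)$. Suppose that $b_r/r!$ is log-convex, that $k\ge\lfloor e^{c'\sqrt s}\rfloor$, and that $b_r\le(\Gamma r^\eps)^r$ for $r=s$ and $r=k$. Then, with $s'=\lceil(1+\eps)s\rceil$,
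\[b_r^{1/r}\le s^{-2}\qquad\text{for }s'\le r\le e^{c\sqrt{s'}} .\]
\end{lemma}
\begin{proof}
Choose $\eps$ with $c\sqrt{1+\eps}<(1-2\eps)c'$. For large $s$ we have $b_s/s!\le1$ and $b_k/k!\le k^{-(1-2\eps)k}$, and the range in the statement lies in $[s,k]$. Convexity gives
\[\tfrac1r\log b_r\le\log r-(1-2\eps)(1-s/r)\log k .\]
If $s'\le r\le s^2$, use $\log r\le2\log s$ and $1-s/r\ge\eps/2$. If $r>s^2$, use $\log r\le c\sqrt{s'}$ and $1-s/r\ge1-1/s$. In both cases the right side is at most $-\delta\sqrt s$.
\end{proof}

\begin{theorem}\label{t:clt}
Let $(K_r)$ be regular and $c>\sqrt{2\pi}$. If $\omega_n\to\infty$ and $(H_c)$ holds for all large $n$, then $\widetilde X_n\to\mathcal N(0,1)$ in distribution.
\end{theorem}
\begin{proof}
Let $s_n$ be given by $(H_c)$. Passing to subsequences, we may assume that $s_n$ is constant or tends to infinity. If $s_n=s$, then $b_r\to0$ for each fixed $r>s$. So Theorem~\ref{t:main} applies with $s+1$ and any fixed $\rho$. If $s_n\to\infty$, choose $\sqrt{2\pi}<c_0<c_1<c$ and use Lemma~\ref{l:interp} for the pair $(c_1,c)$. Theorem~\ref{t:main} then applies with $c_0$, $s_n'$ and any fixed $\rho$.
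\end{proof}

\subsection{Factorial constants}
The left side of \eqref{e:theta} decreases from $1$ to $0$ on $[0,\frac1{1+2\gamma}]$. So $\theta_\gamma(\lambda)$ is well defined for $\lambda\in[0,1]$, and positive for $\lambda<1$.

\begin{theorem}\label{t:rate}
Let $K_r\le K^rr!^\gamma$ with $\gamma>0$, and let $0\le\lambda<1$. If $\omega_n\to\infty$ and
\[\limsup_n\frac{2\pi\gamma^2\log\nu_n}{\log^3\omega_n}\le\lambda,\]
then $\dK(\widetilde X_n)\le\omega_n^{-\theta_\gamma(\lambda)+o(1)}$.
\end{theorem}
\begin{proof}
Fix $0<\theta<\theta_\gamma(\lambda)$. By \eqref{e:theta}, there are $\mu>0$ and $c>\sqrt{2\pi}$ with
\[\frac{\lambda}{2\pi\gamma^2\mu}<1-\theta,\qquad\gamma(2\theta+c\sqrt\mu)<1-\theta .\]
Put $\ell=\log\omega_n$, $s=\lceil\mu\ell^2\rceil$ and $\rho=e^{\theta\ell}$. Then
\[\log(s\rho\,b_r^{1/r})\le(\theta-1+o(1))\ell+\tfrac1r\log\nu_n+\gamma\log r .\]
For $s\le r\le\ell^3$, the last term is $o(\ell)$, and the first condition makes the right side negative. For $\ell^3<r\le\rho^2e^{c\sqrt s}$, the middle term is bounded above, and the second condition makes the right side negative. Apply Theorem~\ref{t:main}.
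\end{proof}

\section{Runs of vanishing cumulants}\label{s:ex}

The next theorem shows that the constant $\sqrt{2\pi}$ in Theorem~\ref{t:run} cannot be lowered.

\begin{theorem}\label{t:example}
For $0<c<\sqrt{2\pi}$ there are $A_0\ge1$, $s_0$ and $C$ with the following property. For every integer $s\ge s_0$ and every $A\in[A_0,e^{s^{2/3}}]$, there is a centred variable $Z$ of variance $1$ such that $|Z|\le\sqrt A\,e^{\sqrt{2\pi s}}$,
\[\ka_r(Z)=0\qquad\text{for }s<r\le Ae^{c\sqrt s},\]
and
\[\ka_3(Z)\ge A^{-1/2}/C,\qquad|\ka_r(Z)|\le Cr!\,A^{1-r/2}\quad(r\ge2).\]
\end{theorem}
\begin{proof}
Fix $\beta\in(0,1)$ with $c<\beta^3\sqrt{2\pi}$, and put $a=\beta\sqrt\pi$. We build an entire exponent $f$ and approximate it by a polynomial $P$. We then find a density whose Laplace transform is extremely close to $e^{AP}$, and correct its moments.

\emph{Step 1: the exponent.}
The function
\[F(z)=2-\cosh(a\sqrt{iz})-\cosh(a\sqrt{-iz})\]
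is entire, even and real on $\mathbb R$. It satisfies $F(0)=0$ and $|F(z)|\le4e^{a\sqrt{|z|}}$. We claim that, for some constant $\Gamma_0$,
\begin{equation}\label{e:F}
\Re F(z)\le\Gamma_0e^{\beta|x|}-\delta e^{a\sqrt{|y|}} .
\end{equation}
We may assume $y\ge0$. Write $-iz=\zeta^2$ with $\xi\ge|\eta|$, so that $|x|=2\xi|\eta|$ and $\xi\ge\sqrt y$. Then $F=2-\cos(a\zeta)-\cosh(a\zeta)$, and $|\cos(a\zeta)|\le e^{a\sqrt{|x|}}$. If $|\eta|\le\sqrt\pi/2$, then $\Re\cosh(a\zeta)\ge\frac12\cos(\beta\pi/2)e^{a\xi}$. Otherwise $|\cosh(a\zeta)|\le e^{a\xi}\le e^{\beta|x|}$. Both cases give \eqref{e:F}.

For a large constant $D$, set
\[\Phi(z)=D\int_{-1}^1(e^{uz}-1-uz)(2+u)\,du,\qquad f=\Phi+F .\]
We have $\Phi''(x)\ge D\beta^2(1-\beta)e^{\beta|x|}$ and $|\Phi'''(z)|\le\Phi''(x)$. Also
\[\Phi(x)-\Re\Phi(z)\ge De^{\beta|x|}\int_\beta^1(1-\cos uy)\,du,\]
and the integral is bounded away from $0$ for $|y|\ge1$. For $|y|\le1$, the function $F$ and its first three derivatives are $O(e^{\beta|x|})$. So we can fix $D$ such that
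\begin{gather}
2e^{\beta|x|}\le f''(x)\le Ce^{|x|},\qquad|f'''(z)|\le2f''(x)\quad(|y|\le1),\label{e:f1}\\
\Re\Phi(z)\le f(x)-(\Gamma_0+1)e^{\beta|x|}\quad(|y|\ge1).\label{e:f2}
\end{gather}
Note that $f(0)=f'(0)=0$, that $f'''(0)=2D/5>0$, and that $|f(z)|\le Ce^{|x|+2\sqrt{|z|}}$.

\emph{Step 2: the polynomial.}
Put $H=\beta s$ and $\mathcal R=\{|x|\le5\sqrt s,\ |y|\le H+1\}$. Let $\mathcal E_t$ be the filled ellipse with foci $\pm iH$ and semi-axes $H\sinh t$, $H\cosh t$. Fix $t>0$ with $\beta\sinh t<t$. In the Chebyshev expansion of $f$ on $[-iH,iH]$, the $j$-th coefficient has modulus at most
\[2e^{-jt}\max_{\mathcal E_t}|f|\le\exp(-jt+\beta s\sinh t+o(s)).\]
For large $s$, the rectangle $\mathcal R$ lies in $\mathcal E_{t'}$ with $t'=s^{-1/8}$. There, the $j$-th Chebyshev polynomial is bounded by $e^{jt'}$. Truncating at degree $s$ thus gives a polynomial $P$ with $|P-f|\le e^{-\delta s}$ on $\mathcal R$. Decreasing $\delta$, we may take $P$ real with $P(0)=0$. Then $h=e^{A(P-f)}-1$ satisfies $|h|\le e^{-\delta s/2}$ on $\mathcal R$.

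\emph{Step 3: extension to a strip.}
Let $I$ be the segment from $-4\sqrt s+iH$ to $4\sqrt s+iH$, and set
\[\psi(\zeta)=h(\zeta)\,e^{AF(\zeta)-AF(\zeta-2iH)},\qquad J(z)=\frac1{2\pi i}\int_I\frac{\psi(\zeta)}{\zeta-z}\,d\zeta .\]
On $I$ we have $\zeta-2iH=\bar\zeta$, so the exponential has modulus $1$. Since $A|F'|\le\exp(s^{2/3}+C\sqrt s)$ near $I$ and $\bar I$, we get $|\psi|\le2e^{-\delta s/2}$ within distance $d=e^{-s^{3/4}}$ of $I$. For $|x|<3\sqrt s$, move the middle part of $I$ by $d$, away from $z$. This shows that $|J(z)|\le1$.

In the strip $|x|<3\sqrt s$, define
\[\Theta(z)=e^{AF(z)}\bigl(1+h(z)\mathbf 1_{|y|<H}\bigr)+e^{AF(z-2iH)}J(z)+e^{AF(z+2iH)}\overline{J(\bar z)} .\]
Crossing $I$ upwards, $J$ jumps by $\psi$. So the jumps of the first two terms cancel. As $\Theta(\bar z)=\overline{\Theta(z)}$, the same happens on $\bar I$. Hence $\Theta$ extends holomorphically to the strip. Put $G=e^{A\Phi}\Theta$. By \eqref{e:F},
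\[|\Theta(z)|\le2\exp(A\Gamma_0e^{\beta|x|})\sum_{j=-1}^1\exp\bigl(-\delta Ae^{a\sqrt{|y-2jH|}}\bigr).\]
With \eqref{e:f2}, this gives
\begin{equation}\label{e:G1}
\int_{|y|\ge1}|G(x+iy)|\,dy\le C\exp\bigl(Af(x)-Ae^{\beta|x|}\bigr).
\end{equation}
Let $\ell=\beta^2\sqrt{2\pi s}<3\sqrt s$, and note that $a\sqrt{2H}=\ell/\sqrt\beta$. Suppose $|x|\le\ell$ and $|y|\le1$. The first term of $\Theta$ equals $e^{A(P-\Phi)}$ and has modulus at least $\exp(-CAe^{\beta\ell})$. By \eqref{e:F}, the other two are at most $\exp(A\Gamma_0e^{\beta\ell}-\delta Ae^{a\sqrt{2H-1}})$. So, for large $s$,
\begin{equation}\label{e:G2}
|Ge^{-AP}-1|\le\exp(-Ae^\ell)\qquad(|x|\le\ell,\ |y|\le1).
\end{equation}

\emph{Step 4: positivity.}
The real function
\[p(u)=\frac1{2\pi}\int_{\mathbb R}G(x+iy)e^{-(x+iy)u}\,dy\]
does not depend on $x\in[-\ell,\ell]$, by Cauchy's theorem. Taking $x=\pm2$ gives $|p(u)|\le e^{CA-2|u|}$. By Fourier inversion, $\int e^{zu}p(u)\,du=G(z)$ for $|z|\le1$.

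Let $U=Ae^{\beta\ell}$ and $|u|\le U$. By \eqref{e:f1}, there is $x\in[-\ell,\ell]$ with $Af'(x)=u$. Put $v=Af''(x)\ge2A$. For $|y|\le1$, Taylor's formula, \eqref{e:f1} and \eqref{e:G2} give
\[G(x+iy)e^{-Af(x)-iyu}=\exp\bigl(-\tfrac12vy^2+\tfrac13\vartheta v|y|^3\bigr)(1+o(1)),\qquad|\vartheta|\le1 .\]
Here and below, $o(1)$ is uniform as $\min(A,s)\to\infty$. By dominated convergence, the integral over $|y|\le1$ is $(\sqrt{2\pi}+o(1))v^{-1/2}$. The integral over $|y|\ge1$ is $o(v^{-1/2})$, by \eqref{e:G1} and $v\le C(Ae^{\beta|x|})^{1/\beta}$. So, for $A_0$ and $s_0$ large,
\[p(u)\ge\tfrac14v^{-1/2}e^{Af(x)-xu}>0\qquad(|u|\le U).\]
If $|u|\le1$, then $|x|\le1$ and $p(u)\ge A^{-1/2}/C$.

\emph{Step 5: matching the moments.}
By \eqref{e:G2} and the tail bound on $p$,
\[\Bigl|\int_{-U}^Ue^{zu}p(u)\,du-e^{AP(z)}\Bigr|\le e^{-U/2}\qquad(|z|\le1).\]
Let $k=\lfloor Ae^{c\sqrt s}\rfloor$. Our choice of $\beta$ ensures that $k\log k=o(U)$. For $0\le j\le k$, the numbers
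\[m_j=(e^{AP})^{(j)}(0)-\int_{-U}^Uu^jp(u)\,du\]
satisfy $|m_j|\le k!\,e^{-U/2}$. Let $p_1$ be the polynomial of degree at most $k$ with $\int_{-1}^1u^jp_1(u)\,du=m_j$ for $j\le k$. Expand it in orthonormal Legendre polynomials, whose coefficients are at most $C^k$. This gives $|p_1|\le C^kk!\,e^{-U/2}\le e^{-U/3}$ on $[-1,1]$.

Therefore $p\mathbf 1_{[-U,U]}+p_1\mathbf 1_{[-1,1]}$ is nonnegative, with total mass $e^{AP(0)}=1$. Let $Z_0$ have this density. Then $\ka_r(Z_0)=AP^{(r)}(0)$ for $r\le k$. These cumulants vanish for $s<r\le k$, and equal $A(f^{(r)}(0)+o(1))$ for $r\le3$. In particular $\operatorname{Var}Z_0\ge A$. On the unit disc, $\E e^{zZ_0}=e^{AP(z)}(1+o(1))$, so $|\ka_r(Z_0)|\le CA\,r!$ for all $r$. The standardization $Z$ of $Z_0$ has all the required properties.
\end{proof}

\section{Optimality of the criteria}\label{s:opt}

\subsection{A weighted graph on a line}
For $\eps\in(0,1/4]$ and distinct $\alpha,\alpha'\in[N]$, set
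\begin{equation}\label{e:weights}
w_{\alpha\alpha'}=\tfrac\eps2N^{-\eps}|\alpha-\alpha'|^{\eps-1}.
\end{equation}
Since $\sum_{d\le N}d^{\eps-1}\le N^\eps/\eps$, we have $\Delta\le2$. So setting (b) of Lemma~\ref{l:cum} holds with $Q=2e$.

Let $B$ have size $r\ge2$, and put $m=\min(r,N)$. Join the elements of $B$ in increasing order. The gaps $d_j$ sum to at most $N$, and the $j$-th edge has weight at least $\frac\eps2N^{-\eps}(1+d_j)^{\eps-1}$. The arithmetic-geometric mean inequality gives $\prod(1+d_j)\le(3N/m)^{r-1}$. Hence
\begin{equation}\label{e:tree}
\M(B)\ge\Bigl(\frac{\eps\,m^{1-\eps}}{6N}\Bigr)^{r-1}.
\end{equation}

\begin{lemma}\label{l:real}
Let $\bC$ be regular, and let $Z$ be given by Theorem~\ref{t:example}. There is $\Gamma_1=\Gamma_1(c,\eps)\ge1$ such that the following holds for $N\ge N_0(c,\eps,\bC)$ and $\sigma\le\sqrt N$. If
\begin{equation}\label{e:star}
C_rN\ge A\bigl(\Gamma_1r^\eps\sigma/\sqrt A\bigr)^r\qquad\text{for all $r\ge2$ outside }(s,Ae^{c\sqrt s}],
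\end{equation}
then \eqref{e:weights} is a $(1,\bC)$ weighted dependency graph for the variables $Y_\alpha=\sigma Z/N$.
\end{lemma}
\begin{proof}
All joint cumulants of order $r$ equal $(\sigma/N)^r\ka_r(Z)$. By \eqref{e:tree}, we need
\[Cr!\,A(\sigma/\sqrt A)^r\le C_rN(\eps m^{1-\eps}/6)^{r-1}\]
for the $r\ge2$ outside $(s,Ae^{c\sqrt s}]$. For $r\le N$, this follows from \eqref{e:star} and $r!\le r^r$. For $r>N$, the left side is at most $Cr!N^{r/2}$, while the right side is at least $\delta^rr!N^{3r/4}$.
\end{proof}

\subsection{Regular constants}

\begin{theorem}\label{t:converse}
Let $\bC$ be regular and $0<c<\sqrt{2\pi}$. Take integers $N_n$ and numbers $\sigma_n\to\infty$. Assume that $(H_c)$ fails for all large $n$, with $K_r=C_r$, $R=N_n$ and $Q=2e$. Then, for large $n$, there are $N_n$ variables bounded by $1$ which have a $(1,\bC)$ weighted dependency graph with $\Delta\le2$, and whose sum $X_n$ has variance $\sigma_n^2$. They can be chosen so that no subsequence of $\widetilde X_n$ converges to $\mathcal N(0,1)$.
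\end{theorem}
\begin{proof}
We may assume $c\ge2$. Fix $c<c'<c''<\sqrt{2\pi}$, and let $\eps$ be given by Lemma~\ref{l:interp} for $(c,c')$. We use Theorem~\ref{t:example} with $c''$ and $A=A_0$. Put $\Gamma=2e\Gamma_1$ and
\[W=\{r\ge2:\ b_r\le(\Gamma r^\eps)^r\}.\]
The inequality in \eqref{e:star} holds for $r\notin W$.

For each fixed $s$, the failure of $(H_c)$ gives some $r\in[s,e^{c\sqrt s}]$ with $b_r>1$. It follows that $\log N_n/\log\sigma_n\to\infty$. So $b_r\to\infty$ for each fixed $r$, and $\min W\to\infty$ (with $\min\emptyset=\infty$). Since $C_r\ge\delta^rr!$, we have $W\subset[2,\sigma_n^2]$ for large $n$. If $W\ne\emptyset$, then $\max W<e^{c'\sqrt{\min W}}$, because otherwise Lemma~\ref{l:interp} would give $(H_c)$.

Set $s=\min(\min W-1,\lceil\log^2\sigma_n\rceil)$. Then $s\to\infty$ and $W\subset(s,e^{c''\sqrt s}]$, so Lemma~\ref{l:real} applies. We have $|Y_\alpha|\le C\sigma_n^4/N_n\le1$. Finally, $\widetilde X_n=Z$ has a bounded fourth moment, and its third moment is bounded away from $0$. This excludes Gaussian limits.
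\end{proof}

\subsection{Factorial constants and Bernoulli variables}

\begin{theorem}\label{t:sharp}
Let $\gamma\ge1$ and $C_r=r!^\gamma$. Suppose that $\sigma_n\to\infty$ and $2\pi\gamma^2\log N_n/\log^3\sigma_n\to\lambda\in(0,\infty)$. Consider sums $X_n$ of $N_n$ variables bounded by $1$, with variance $\sigma_n^2$, having a $(1,\bC)$ weighted dependency graph with $\Delta\le2$.
\begin{enumerate}
\item[(a)] If $\lambda\le1$ and $\theta>\theta_\gamma(\lambda)$, there are such sums with $\dK(\widetilde X_n)\ge\sigma_n^{-\theta}$ for large $n$.
\item[(b)] If $\lambda>1$, there are such sums which are not asymptotically normal.
\item[(c)] If $\lambda>1$ and $\gamma>1$, the variables in (b) can be taken Bernoulli, with constants $C^rr!^\gamma$ and variance $(1+o(1))\sigma_n^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We drop the index $n$. In case (a), take $\theta_\gamma(\lambda)<\theta'<\min(\theta,\frac1{1+2\gamma})$. In the other cases, take $\theta'=0$. Choose $\mu$ slightly larger than $(1-(1+2\gamma)\theta')^2/(2\pi\gamma^2)$, then $c<\sqrt{2\pi}$ and $\eps\in(0,1/4]$, so that
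\[2\pi\gamma^2\mu(1-\theta')<\lambda,\qquad(\gamma-\eps)(2\theta'+c\sqrt\mu)>1-\theta' .\]
Let $Z$ be given by Theorem~\ref{t:example} with $s=\lceil\mu\log^2\sigma\rceil$ and $A=A_0\sigma^{2\theta'}$.

For $r\le s$, the right side of \eqref{e:star} is at most $\exp(((1-\theta')\mu+o(1))\log^3\sigma)\le N$. For $r>Ae^{c\sqrt s}$, we have $r^{\gamma-\eps}/\sigma^{1-\theta'}\to\infty$, and \eqref{e:star} holds again. So Lemma~\ref{l:real} applies, and $|Y_\alpha|\le\sigma^C/N\le1$. Part (b) follows as in the previous proof.

For (a), note that each moment of $Z$ is bounded uniformly in $n$. Integration by parts gives, for every fixed $p$,
\[\sigma^{-\theta'}/C\le\E Z^3\le2T^3\dK(Z)+O_p(T^{-p}).\]
Take $T=\sigma^{(\theta-\theta')/4}$ and $p$ large.

For (c), we may assume $2\pi\mu<1$. Then $U=\|Z\|_\infty=o(\sigma)$. With $k=\lfloor Ae^{c\sqrt s}\rfloor$, we have $\sigma^s\le N$ and $\sigma\le k^{\gamma-\eps}$. Given $Z$, let the $Y_\alpha$ be independent Bernoulli variables with parameter $\sigma(U+Z)/N$. Then $(X-\E X)/\sigma-Z$ has second moment at most $U/\sigma\to0$. So the variance is as stated, and $X$ is not asymptotically normal.

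It remains to bound the joint cumulants. Those of a single Bernoulli variable are at most $C^rr!$. Let $B$ have $j\ge2$ distinct elements, with multiplicities $m_1,\dots,m_j$ summing to $r$. Put $\bar p=\sigma U/N$ and $u(t)=(e^t-1)/(1+\bar p(e^t-1))$, so that $|u(t)|\le1$ for $|t|\le1/2$. Up to functions of a single $t_i$, the joint cumulant generating function is
\[\log\E\prod_{i=1}^j\Bigl(1+\frac\sigma NZu_i\Bigr)=\sum_{\mathbf a}e_{\mathbf a}u_1^{a_1}\cdots u_j^{a_j},\qquad u_i=u(t_i).\]
Only terms with $1\le a_i\le m_i$ contribute to the cumulant of $B$. Write $a=\sum a_i$.

The bounds on $\ka_r(Z)$ give $\E e^{\delta|Z|}\le3/2$ for some $\delta$. So the logarithm is bounded by $1$ when $\sum|u_i|\le\delta N/\sigma$. Cauchy's estimate with radii $\delta Na_i/(\sigma a)$ gives $|e_{\mathbf a}|\le(Ca\sigma/N)^a/\prod a_i!$. The coefficient of $t^{m_i}$ in $u(t)^{a_i}$ is at most $2^{m_i}$ in modulus. There are at most $2^r$ terms, and $\prod m_i!/a_i!\le r^{r-a}$. Hence
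\begin{equation}\label{e:bern}
|\ka(Y_\alpha;\alpha\in B)|\le(Cr)^r\max(\sigma/N)^a,
\end{equation}
where the maximum is over contributing $\mathbf a$ with $e_{\mathbf a}\ne0$.

Expanding $\log(1+\sigma Zu_i/N)$ shows that $e_{\mathbf a}$ is a linear combination of joint cumulants of at least $j$ positive powers of $Z$, of total degree $a$. By the Leonov--Shiryaev formula \cite{LS}, each of these is a sum, over partitions of $[a]$ that connect the factors, of products of cumulants of $Z$ indexed by the blocks. Such a partition has at most $a-j+1$ blocks. So $e_{\mathbf a}=0$ when $(a-j+1)s<a\le k$. Two cases remain.
\begin{itemize}
\item If $a\le(a-j+1)s$, then $\sigma^a\le N^{a-j+1}$, that is, $(\sigma/N)^a\le N^{1-j}$.
\item If $a>(a-j+1)s$ and $a>k$, then $j>a/2>k/2$. Hence $(\sigma/N)^a\le((2j)^{\gamma-\eps}/N)^{j-1}$.
\end{itemize}
In both cases, \eqref{e:bern} is at most $C^rr!^\gamma(j^{1-\eps}/N)^{j-1}$. Repeated elements are joined by edges of weight $1$. So \eqref{e:tree}, applied to the $j$ distinct elements, bounds this by $C^rr!^\gamma\M(B)$.
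\end{proof}

\end{document}
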